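# A short proof of the maximin share guarantees for non-additive chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zhou proved that chores with bin packing or job scheduling costs always admit a 1-out-of-⌊n/2⌋ maximin share (MMS) allocation and a 2-approximate MMS allocation. We derive all four statements from one packing lemma, proved by one greedy rule and one volume count. The rule runs in polynomial time, which answers a question of theirs. We also give short proofs of their bounds for general subadditive costs, and show that the optimal ratio for $m$ chores is $(1+o(1))\ln m$.

## 1. Statements and previous work

There are $n\ge2$ agents and a set $M$ of $m\ge1$ items (chores). Agent $i$ has a monotone cost function $v_i$ with $v_i(\emptyset)=0$. Define

$$\mathrm{MMS}_i^d=\min_{(X_1,\dots,X_d)}\ \max_j v_i(X_j),$$

where the minimum is over partitions of $M$ into $d$ possibly empty parts. An allocation is a partition $(A_1,\dots,A_n)$ of $M$. It is *1-out-of-$d$ MMS* if $v_i(A_i)\le \mathrm{MMS}_i^d$ for all $i$. It is *$\alpha$-MMS* if $v_i(A_i)\le\alpha\,\mathrm{MMS}_i^n$ for all $i$.

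In the following two models, each agent assigns her own nonnegative sizes to the items.

- **Bin packing.** Agent $i$ has a bin capacity $b_i>0$, at least the size of her largest item. The cost $v_i(S)$ is the least number of such bins that hold $S$.
- **Job scheduling.** Agent $i$ owns finitely many machines, with positive speeds $\rho_{i1}\ge\rho_{i2}\ge\cdots$. A machine's completion time is the total size assigned to it divided by its speed. The cost $v_i(S)$ is the minimum makespan of $S$ on her machines.

Both costs are subadditive, since packings or schedules of two sets can be concatenated.

Li, Wang and Zhou [1] state two main results. Most of their technical work goes into the following one (their Result 2, comprising Theorems 3 and 4 and Corollaries 2 and 3).

**Theorem A.** *Every bin packing instance and every job scheduling instance has a 1-out-of-$\lfloor n/2\rfloor$ MMS allocation and a 2-MMS allocation.*

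Parts (a) and (b) of the next theorem contain their Result 1 (Theorems 1 and 2 and Corollary 1). They state (a) with $\log_2$ in place of $\ln$. Part (c) is an addition.

**Theorem B.**

*(a) For subadditive costs and $m\ge2$, a $\min\{n,\lceil\ln m\rceil\}$-MMS allocation exists.*

*(b) For every $n\ge2$ there is a submodular instance, with $n\ge \log_2 m/\log_2\log_2 m$, in which no allocation is better than $n$-MMS and no allocation is 1-out-of-$d$ MMS for any $d\ge2$.*

*(c) For every sufficiently large $m$ there is a submodular instance with $m$ items in which no allocation is better than $\lfloor\ln m-4\ln\ln m\rfloor$-MMS.*

### Previous proofs

After reducing to identically ordered sizes, [1] proves Theorem A separately for the two models.

- For bin packing, it classifies items as large or small and runs a two-phase bag-filling algorithm with a changing set of candidate agents. It proves two invariants and shows that all items are allocated. It then splits each bag using an auxiliary overfull packing.
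- For scheduling, it deals the items into piles and gives each pile to two agents. Each agent separately decomposes the whole pile into "internal" and "external" items, and three properties of these decompositions are proved. A further algorithm merges the two decompositions along their common external items.

The two 2-MMS statements are then obtained by modifying the algorithms.

I know of no simpler published proof of Theorem A. Later work gives different guarantees. Li, Wang and Xing [2] use linear programming to obtain 2-MMS even for unrelated machines, and they obtain $4/3$-MMS for identical machines. Such ratios do not imply the ordinal guarantee, because $\mathrm{MMS}_i^{\lfloor n/2\rfloor}$ can equal $\mathrm{MMS}_i^n$. For bin packing, Li, Sun, Wang and Zhou [3] obtain cost at most $\frac43\mathrm{MMS}_i^n+\frac43$ by a more refined analysis.

For general subadditive costs, the bounds of [1] differ by a factor of order $\log\log m$. The same gap is reported in September 2026 by Li, Lin, Miao and Wu [4].

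### What is new

**The main contribution is a simpler proof of Theorem A** (Sections 2 and 3). From the scheduling proof in [1] I keep the piles, the pairs, the comparison of two greedy runs, and the volume count. The new step is that *both agents of a pair restart from the same item after every bin*. This is allowed because the volume count only needs a run of items to overflow a bin, and a longer run still overflows it. The two separate decompositions and the merging algorithm then disappear.

The resulting lemma allows arbitrary bins, so it also replaces the entire bin packing argument. (The correspondence between bin packing and identical machines is noted in [3].) Cloning the agents gives both 2-MMS statements from the same lemma.

There are two by-products, both new to my knowledge.

- The ordinal guarantee for scheduling can be attained in polynomial time (Section 4). The conclusion of [1] lists this as open.
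- Theorem B(c) closes the $\log\log m$ gap (Section 5).

For Theorem B(a) and (b) I claim only a shorter presentation. The proof of (a) is the randomized form of the greedy argument in [1], and the instance in (b) is theirs. No external result is used in any proof below.

## 2. The packing lemma

**Lemma.** *Let $d\ge1$. Each of $2d$ agents has her own nonnegative item sizes and her own finite list of bins, with arbitrary nonnegative capacities. Suppose each agent can pack all the items into $d$ copies of her list. Then the items can be divided among the agents so that each can pack her share into one copy of her list.*

**Proof.** *Sorting.* We begin with the standard ordering reduction [6, 7]. Replace the items by tickets $1,\dots,m$. For each agent, ticket $j$ has the size of her $j$-th largest item. The hypothesis still holds, and it suffices to pack the tickets. Indeed, once they are packed, call them in the order $m,m-1,\dots,1$, and let each holder take her smallest remaining item. When ticket $j$ is called, $j$ items remain. So the item she takes is no larger than her $j$-th largest, and it can replace the ticket in her bin.

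*The rule.* Split the tickets into $d$ piles by their residue modulo $d$. Pair up the agents and give each pair one pile. Each pair plays rounds $\ell=1,2,\dots$ until its pile is empty.

> **Round $\ell$.** Let $h_\ell$ be the lowest-numbered ticket left in the pile. Each of the two agents opens her $\ell$-th largest bin and names the longest run $h_\ell+d,\ h_\ell+2d,\ \dots$ (possibly empty) that fits in it. The agent whose run has more tickets packs that run, with ties broken arbitrarily. The other agent packs $h_\ell$ alone.

Every round removes a nonempty initial segment of the remaining pile. So we need only show that, whenever round $\ell$ is reached, each of the two agents has an $\ell$-th bin and $h_\ell$ fits in it.

*The count.* Fix either agent. Let her ticket sizes be $s(1)\ge\dots\ge s(m)$ and her capacities be $c_1\ge c_2\ge\cdots$. For $t<\ell$, the run $h_t+d,\ h_t+2d,\ \dots,\ h_{t+1}$ has one more ticket than the run packed in round $t$. It is therefore longer than the run she named, so its size exceeds $c_t$. Cut the integers $h_t+1,\dots,h_{t+1}$ into consecutive blocks of length $d$. The last ticket of each block is a smallest one in that block, so

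$$\sum_{j=h_t+1}^{h_{t+1}}s(j)\ \ge\ d\,\bigl(s(h_t+d)+s(h_t+2d)+\dots+s(h_{t+1})\bigr)\ >\ d\,c_t. \tag{1}$$

Summing (1) over $t<\ell$ shows that tickets $1,\dots,h_\ell$ cannot all be packed into $d$ copies of her first $\ell-1$ bins. (For $\ell=1$ this holds because there are no such bins.) Hence, in the packing given by the hypothesis, some ticket $j\le h_\ell$ lies in a copy of her $q$-th bin for some $q\ge\ell$. So she has an $\ell$-th bin, and

$$s(h_\ell)\le s(j)\le c_q\le c_\ell. \qquad\blacksquare$$

## 3. Proof of Theorem A

Given $d\ge1$, assign agent $i$ the following list of bins.

- In the bin packing model, she gets $\mathrm{MMS}_i^d$ bins of capacity $b_i$.
- In the scheduling model, she gets one bin of capacity $\rho_{iq}\,\mathrm{MMS}_i^d$ for each of her machines $q$.

In both models, a set $S$ fits into her list exactly when $v_i(S)\le\mathrm{MMS}_i^d$. By the definition of $\mathrm{MMS}_i^d$, all of $M$ fits into $d$ copies of her list.

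For the ordinal guarantee, take $d=\lfloor n/2\rfloor$ and apply the lemma to any $2d$ of the agents. If $n$ is odd, the remaining agent receives nothing.

For the multiplicative guarantee, take $d=n$ and apply the lemma to two clones of every agent. Give each agent the shares of both her clones. By subadditivity, her cost is at most $2\,\mathrm{MMS}_i^n$. $\blacksquare$

## 4. Polynomial time

The proof of Theorem A is complete. This section shows that the rule can be run without computing the MMS values, which is an NP-hard task.

**Corollary.** *For rational input, the allocations of Theorem A can be computed in polynomial time, together with packings or schedules that meet the guarantees.*

**Proof.** Fix an agent, drop her index, and put $\sigma_j=s(1)+\dots+s(j)$. Consider this condition on her list:

$$\text{for every } j \text{ there is a } q \text{ with }\quad s(j)\le c_q\quad\text{and}\quad \sigma_j\le d\,(c_1+\dots+c_q). \tag{2}$$

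The hypothesis of the lemma implies (2): let $q$ be the largest index of a bin used by tickets $1,\dots,j$.

Condition (2) is also enough for the rule to succeed. Apply it with $j=h_\ell$. Summing (1) over $t<\ell$ forces $q\ge\ell$, and therefore $s(h_\ell)\le c_q\le c_\ell$.

So we may replace $\mathrm{MMS}^d$ in Section 3 by the least value for which the resulting list satisfies (2). This value is at most $\mathrm{MMS}^d$, and it is explicit. For bin packing it is $\max\{1,\lceil \sigma_m/(db)\rceil\}$, which is at most $m$. For scheduling it is

$$\max_j\ \min_q\ \max\left\{\frac{s(j)}{\rho_q},\ \frac{\sigma_j}{d(\rho_1+\dots+\rho_q)}\right\}.$$

Computing these values, playing the rounds (at most $m$ in total) and exchanging tickets for items all take polynomial time. $\blacksquare$

## 5. Proof of Theorem B

**(a)** Let $k=\min\{n,\lceil\ln m\rceil\}$. Each agent fixes a partition attaining $\mathrm{MMS}_i^n$ and independently picks $k$ of its $n$ parts uniformly at random. (Barman, Rammohan and Sethia [5] use such sampling with one part per agent.) A given item is missed by everyone with probability $(1-k/n)^n$. This is $0$ if $k=n$, and is less than $e^{-k}\le1/m$ otherwise. By the union bound, some outcome covers every item. Give each item to an agent who covers it. By monotonicity and subadditivity, agent $i$ has cost at most $k\,\mathrm{MMS}_i^n$.

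**The costs for (b) and (c).** Write $[n]=\{1,\dots,n\}$. As in [1], label each item with a point of $[n]^n$, and let $v_i(S)$ be the number of distinct $i$-th coordinates in $S$. This is a coverage function, so it is monotone and submodular. Splitting the items by their $i$-th coordinate gives $\mathrm{MMS}_i^d\le\lceil n/d\rceil$. In particular, $\mathrm{MMS}_i^n=1$.

Given an allocation, let $T_i\subseteq[n]$ be the set of values that do not occur as $i$-th coordinates in $A_i$. An item labelled in $T_1\times\dots\times T_n$ could belong to no agent. Thus:

> $(*)$ If some allocation gives every agent cost at most $k$, then some box $T_1\times\dots\times T_n$ with all $|T_i|\ge n-k$ contains no label.

**(b)** Use every point of $[n]^n$ once, so that $m=n^n$ and

$$n=\frac{\log_2m}{\log_2n}\ge\frac{\log_2m}{\log_2\log_2m}.$$

Every nonempty box contains a label. By $(*)$ with $k=n-1$, every allocation gives some agent cost $n$. This equals $n\,\mathrm{MMS}_i^n$, and it exceeds $\lceil n/d\rceil$ for every $d\ge2$.

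**(c)** We use the standard random construction of a hitting set. Put $k=\lfloor\ln m-4\ln\ln m\rfloor-1$ and $n=k^2$. For large $m$ we have $k\ge2$ and $m\ge k^4e^{k+1}$. Choose the $m$ labels independently and uniformly from $[n]^n$. Different items may share a label.

A box with all $|T_i|\ge n-k$ contains a given label with probability at least

$$(1-1/k)^{k^2}\ge e^{-k-1},$$

because $\ln(1-x)\ge-x-x^2$ for $0\le x\le\frac12$. So the box contains no label with probability at most $\exp(-me^{-k-1})\le e^{-k^4}$. There are at most $2^{n^2}=2^{k^4}$ boxes, and $2^{k^4}e^{-k^4}<1$. Hence some choice of labels meets every such box. For that choice, $(*)$ shows that every allocation gives some agent cost at least $k+1$, while her maximin share is $1$. $\blacksquare$

For both submodular and subadditive costs, the worst-case ratio over instances with $n$ agents is therefore exactly $n$. The worst-case ratio over instances with $m$ items is $(1+o(1))\ln m$.
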